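# A one-mesh proof of the Mieth–Triebel asymptotics for a limiting weighted Sobolev embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the sharp estimates for the approximation and entropy numbers of $E^m_{p,\sigma}(B)\hookrightarrow L_p(B)$, for all $1\le p<\infty$ and $\sigma>0$. The three known rates are instances of a single power mean. This mean determines one family of about $k$ cubes, which gives the upper and lower bounds for both sequences, with no distinction of cases.

## 1. The theorem, earlier work, and what is new

Fix $m,n\in\mathbb N$, $1\le p<\infty$ and $\sigma>0$. Constants in $\lesssim$ and $\asymp$ depend only on these parameters. Let $B$ be the open unit ball of $\mathbb R^n$, and put
$$
L(x)=1+\big|\log|x|\big|,\qquad w(x)=|x|^mL(x)^\sigma,\qquad
|\nabla^mf|=\Big(\sum_{|\alpha|=m}|D^\alpha f|^p\Big)^{1/p}.
$$
The space $E=E^m_{p,\sigma}(B)$ is the completion of $C_0^m(B)$ in the norm $\|f\|_E=\|w\nabla^mf\|_p$. Functions are complex-valued and are extended by zero outside $B$. The inclusion of $C_0^m(B)$ in $L_p(B)$ extends continuously to $\mathrm{id}:E\to L_p(B)$, as Step 1 below shows.

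For a bounded operator $T$, the approximation number $a_k(T)$ is the infimum of $\|T-P\|$ over bounded linear $P$ of rank less than $k$. The entropy number $e_k(T)$ is the infimum of those $\eta$ for which $2^{k-1}$ balls of radius $\eta$ cover the image of the unit ball.

**Theorem.** *The embedding $\mathrm{id}:E\to L_p(B)$ is compact, and for all $k\ge1$,*
$$
a_k(\mathrm{id})\asymp e_k(\mathrm{id})\asymp
\delta_k:=\Big(\frac1k\sum_{j=1}^k j^{-\sigma n/m}\Big)^{m/n}. \tag{1}
$$

Comparing the sum with an integral gives the usual form: for $k\ge2$,
$$
a_k(\mathrm{id})\asymp e_k(\mathrm{id})\asymp
\begin{cases}
k^{-m/n},&\sigma>m/n,\\
k^{-m/n}(\log k)^{m/n},&\sigma=m/n,\\
k^{-\sigma},&0<\sigma<m/n.
\end{cases} \tag{2}
$$

### Earlier work

Triebel [7] proved compactness, established (2) for $p=2$, and conjectured it for all $1\le p<\infty$. Mieth [6] proved the conjecture, using an $L_p$ version of Dirichlet–Neumann bracketing modelled on Evans and Harris [3]. I also recall work of A. A. Vasil'eva on widths and entropy numbers of much more general weighted Sobolev classes, based on tree decompositions of John domains.

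Mieth's is the simplest proof of (2) that I know. I could not search the literature, and attributions not taken from [6] are from memory.

### What is new

The estimate (2) is Mieth's theorem. The contribution here is the proof, which uses the mean (1) to distribute about $k$ cubes among the first $k$ dyadic shells. Polynomials on these cubes give the upper bounds, and bump functions on them give the lower bounds.

| In [6] | Here |
|---|---|
| Spaces on subdomains, two counting functions, and bracketing inequalities | Not needed |
| Quoted sharp asymptotics of $a_k$ and $e_k$ for unweighted Sobolev embeddings | Only Poincaré's inequality on a cube |
| Quoted logarithmic Hardy inequality | Proved in a few lines |
| Asymptotic inversion of a counting function | Not needed |
| Three test spaces for $a_k$, then three lower estimates for $e_k$ | One test space for both sequences and all $\sigma$ |

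The individual tools are classical. Piecewise polynomial approximation on adapted cubes goes back to Birman and Solomyak [1]. Entropy bounds by bumps and volumes are in the tradition of Kolmogorov and Tikhomirov [5]. Proving Hardy inequalities by averaging dilations is standard; see [4]. Dyadic shells, the use of Hardy's inequality near the origin, and the transfer of upper bounds from $a_k$ to $e_k$ also appear in [6].

### Two textbook facts

We use the following general facts. Neither concerns weights, and both are proved in the appendix for completeness.

**Poincaré's inequality.** For every axis-parallel cube $Q$ of side $\ell_Q$, there is a linear map $\Pi_Q$ from $C^m(\overline Q)$ to the polynomials of degree less than $m$ such that
$$
\|f-\Pi_Qf\|_{L_p(Q)}\lesssim \ell_Q^m\|\nabla^mf\|_{L_p(Q)}. \tag{P}
$$

**Carl's inequality** [2]. For every $s>0$ there is $C_s$ such that every bounded operator $T$ between Banach spaces satisfies
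$$
k^se_k(T)\le C_s\max_{1\le j\le k}j^sa_j(T)\qquad(k\ge1). \tag{C}
$$

## 2. Proof of the theorem

The definitions give at once
$$
L(\lambda x)\le(1+|\log\lambda|)\,L(x)\qquad(\lambda>0,\ x\ne0) \tag{3}
$$
and
$$
\delta_k\ge k^{-\sigma},\qquad k^{m/n}\delta_k\ \text{ is increasing in }k. \tag{4}
$$

### Step 1. Hardy's inequality

Let $f\in C_0^m(B)$ and $x\neq0$. Since $f(tx)=0$ for large $t$, Taylor's formula gives
$$
f(x)=\frac{(-1)^m}{(m-1)!}\int_1^\infty(t-1)^{m-1}\frac{d^m}{dt^m}f(tx)\,dt .
$$
The integrand has modulus $\lesssim t^{-1}|tx|^m|\nabla^mf|(tx)$. By (3), $L(x)\le(1+\log t)L(tx)$, so
$$
L(x)^\sigma|f(x)|\lesssim\int_1^\infty(1+\log t)^\sigma\,\big(w|\nabla^mf|\big)(tx)\,\frac{dt}t .
$$
Minkowski's integral inequality now yields
$$
\|L^\sigma f\|_p\lesssim\|f\|_E\int_1^\infty(1+\log t)^\sigma t^{-n/p}\,\frac{dt}t\lesssim\|f\|_E. \tag{5}
$$
As $L\ge1$, the operator $\mathrm{id}$ is bounded.

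### Step 2. The mesh

Fix $k\ge1$ and write $\delta=\delta_k$.

**Claim.** *There is a family $\mathcal Q$ of disjoint open axis-parallel cubes in $(-1,1)^n$ such that*

- **(a)** $k\le\#\mathcal Q<8^nk$;
- **(b)** $\ell_Q^m\asymp\delta\,w(x)$ *whenever* $x\in Q\in\mathcal Q$;
- **(c)** $1\lesssim\delta\,L(x)^\sigma$ *for almost every $x$ in* $R:=B\setminus\bigcup_{Q\in\mathcal Q}Q$.

*Proof.* The shells
$$
A_j=\{x:2^{-j}\le\max_i|x_i|<2^{1-j}\},\qquad j\ge1,
$$
partition $(-1,1)^n\setminus\{0\}$. Up to a null set, $A_j$ consists of $4^n-2^n$ cubes of side $2^{-j}$. On $A_j$ we have $|x|\asymp2^{-j}$, and hence $L\asymp j$ and $w\asymp2^{-jm}j^\sigma$.

Put $t_j=(\delta j^\sigma)^{-1/m}$. The definition of $\delta$ says exactly that
$$
\sum_{j=1}^kt_j^n=k .
$$
Call $j$ *active* if $j\le k$ and $t_j\ge\frac12$. For each active $j$, divide every cube of $A_j$ into $\lceil t_j\rceil^n$ equal subcubes. Let $\mathcal Q$ consist of all these subcubes. Note that $t_j\le\lceil t_j\rceil\le2t_j$ for active $j$.

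The inactive indices $j\le k$ contribute at most $k/2$ to the sum above. Therefore
$$
k/2\le\sum_{j\text{ active}}\lceil t_j\rceil^n\le2^nk .
$$
Multiplying by $4^n-2^n$, which lies in $[2,4^n)$, gives (a).

A cube $Q\in\mathcal Q$ in $A_j$ has $\ell_Q^m\asymp2^{-jm}t_j^{-m}=\delta\,2^{-jm}j^\sigma$. This gives (b).

Every inactive $j$ satisfies $\delta j^\sigma\ge1$, either because $t_j<\frac12$, or because $j>k$ and (4) applies. This gives (c). $\square$

### Step 3. Upper bounds

For $f\in C_0^m(B)$, set
$$
Pf=\sum_{Q\in\mathcal Q}\mathbf 1_{Q\cap B}\,\Pi_Qf .
$$
Using first (P), then (b) and (c), and finally (5), we obtain
$$
\begin{aligned}
\|f-Pf\|_{L_p(B)}^p
&\lesssim\sum_{Q\in\mathcal Q}\int_Q\ell_Q^{mp}|\nabla^mf|^p+\int_R|f|^p\\
&\lesssim\delta^p\big(\|w\nabla^mf\|_p^p+\|L^\sigma f\|_p^p\big)
\lesssim\delta^p\|f\|_E^p .
\end{aligned}
$$
Thus $P$ extends boundedly to $E$ with the same estimate. The polynomials of degree less than $m$ form a space of dimension at most $m^n$. By (a), $\operatorname{rank}P<Mk$ with $M=(8m)^n$. Hence
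$$
a_{Mk}(\mathrm{id})\lesssim\delta_k\qquad(k\ge1).
$$

For $l\ge M$, take $k=\lfloor l/M\rfloor$. Then $k\le l\le2Mk$, and (4) gives
$$
a_l(\mathrm{id})\le a_{Mk}(\mathrm{id})\lesssim\delta_k\le(2M)^{m/n}\delta_l .
$$
For the finitely many $l<M$, we have $a_l(\mathrm{id})\le\|\mathrm{id}\|\lesssim\delta_l$. So $a_l(\mathrm{id})\lesssim\delta_l$ for all $l$. Since $\delta_l\to0$, the embedding is compact.

By (C) with $s=m/n$, and by (4),
$$
e_k(\mathrm{id})\lesssim k^{-m/n}\max_{j\le k}j^{m/n}\delta_j=\delta_k .
$$

### Step 4. Lower bounds

Fix a nonzero $\varphi\in C_0^\infty((0,1)^n)$. For $Q=z_Q+\ell_Q(0,1)^n\in\mathcal Q$, put
$$
\varphi_Q(x)=\varphi\big((\sqrt n\,x-z_Q)/\ell_Q\big).
$$
These functions are supported in the disjoint cubes $Q/\sqrt n\subset B$. On $Q/\sqrt n$, (3) and (b) give $w(x)\asymp w(\sqrt n\,x)\asymp\ell_Q^m/\delta$. By scaling, $\|\nabla^m\varphi_Q\|_p\lesssim\ell_Q^{-m}\|\varphi_Q\|_p$. Hence $\delta\|\varphi_Q\|_E\lesssim\|\varphi_Q\|_p$.

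By (a) we may choose $k$ of these functions. Let $S$ be their span. The $p$-th powers of both norms add over disjoint supports, so there is $c>0$, independent of $k$, with
$$
\|f\|_p\ge c\,\delta\,\|f\|_E\qquad(f\in S). \tag{6}
$$

An operator of rank less than $k$ annihilates some nonzero $f\in S$. Thus (6) gives $a_k(\mathrm{id})\ge c\delta_k$.

Also by (6), the image of the closed unit ball of $E$ contains the ball of radius $c\delta$ in $(S,\|\cdot\|_p)$. Suppose that $2^{k-1}$ balls of radius $\eta$ in $L_p(B)$ cover this image. The intersection of each with $S$ lies in a ball of $S$ of radius $2\eta$. Comparing volumes in $S$, which has real dimension $2k$, gives
$$
(c\delta)^{2k}\le2^{k-1}(2\eta)^{2k}.
$$
Hence $\eta\ge c\delta/4$, and so $e_k(\mathrm{id})\ge c\delta_k/4$. The theorem is proved. $\blacksquare$

## Appendix. Proofs of the two textbook facts

**Proof of (P).** All norms here are in $L_p(Q)$. Let $H_i$ denote averaging in the $i$-th variable, which is a contraction. For $g\in C^1(\overline Q)$, the fundamental theorem of calculus gives $|g-H_ig|\le\ell_QH_i|\partial_ig|$. Since
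$$
I-H_1\cdots H_n=\sum_{i=1}^nH_1\cdots H_{i-1}(I-H_i),
$$
every such $g$ with mean zero satisfies $\|g\|\le\ell_Q\sum_i\|\partial_ig\|$.

Define $\Pi_Qf$ by requiring $\int_QD^\alpha(f-\Pi_Qf)=0$ for all $|\alpha|<m$. These equations determine its coefficients linearly, from the highest degree downwards. Applying the mean-zero estimate to the derivatives of $f-\Pi_Qf$ of orders $0,\dots,m-1$ proves (P). $\square$

**Proof of (C).** Let $U$ be the unit ball of the domain of $T$. Take $a>a_j(T)$ and $e>e_j(T)$, and choose $P$ of rank less than $j$ with $\|T-P\|<a$. Then $P(U)$ is covered by $2^{j-1}$ balls of radius $e+a$. It is therefore covered by that many balls of radius $2(e+a)$ in the range of $P$, whose real dimension is at most $2j$.

In such a space, a ball of radius $\rho$ can be covered by at most $(1+2/\theta)^{2j}$ balls of radius $\theta\rho$: take a maximal $\theta\rho$-separated subset and compare volumes. Choose $\theta=2^{-r-1}$ with $r\in\mathbb N$, and put $K=2r+7$. Then $T(U)$ is covered by
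$$
2^{j-1}\,2^{(2r+6)j}=2^{Kj-1}
$$
balls of radius $a+2^{-r}(e+a)$. Consequently
$$
e_{Kj}(T)\le2a_j(T)+2^{-r}e_j(T).
$$

Fix $r$ so large that $K^s2^{-r}\le\frac12$. Write $u_j=j^se_j(T)$ and $A=\max_{j\le k}j^sa_j(T)$. Then
$$
u_1\le\|T\|\le A,\qquad u_{Kj}\le2K^sA+\tfrac12u_j\quad(j\le k).
$$
By induction, $u_{K^i}\le4K^sA$ whenever $K^i\le k$. Choosing $i$ with $K^i\le k<K^{i+1}$ gives $u_k\le K^su_{K^i}\le4K^{2s}A$. $\square$

## References

1. M. Sh. Birman and M. Z. Solomyak, *Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$*, Mat. Sb. 73 (1967), 331–355.
2. B. Carl, *Entropy numbers, s-numbers, and eigenvalue problems*, J. Funct. Anal. 41 (1981), 290–306.
3. W. D. Evans and D. J. Harris, *Fractals, trees and the Neumann Laplacian*, Math. Ann. 296 (1993), 493–527.
4. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, Cambridge Univ. Press, 1934, Chapter IX.
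5. A. N. Kolmogorov and V. M. Tikhomirov, *$\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces*, Uspekhi Mat. Nauk 14:2 (1959), 3–86.
6. T. Mieth, *Entropy and approximation numbers of weighted Sobolev spaces via bracketing*, arXiv, September 2015.
7. H. Triebel, *Entropy and approximation numbers of limiting embeddings; an approach via Hardy inequalities and quadratic forms*, J. Approx. Theory 164 (2012), 31–46.
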